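\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{Differentiability of Quadratic BSDEs by Variation of Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ankirchner, Imkeller and dos Reis on the classical and the Malliavin differentiability of BSDEs with generator $l+\alpha|z|^2$, where $l$ is Lipschitz. The integrating factor of the linearized equation can be read off from the BSDE itself, and it has all positive and negative moments. Variation of constants therefore replaces BMO martingales and the reverse H\"older inequality. An example shows that one hypothesis of the classical result must be taken in the form used in the original proof, since the printed form is too weak.
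\end{abstract}

\section*{Introduction}

Exponential utility maximization and risk-sensitive control lead to backward stochastic differential equations (BSDEs) of the form
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\big[l(s,Y_s,Z_s)+\alpha|Z_s|^2\big]\ud s-\int_t^TZ_s\ud W_s,
\end{equation}
with $\xi$ bounded and $l$ Lipschitz in $(y,z)$. Hedging strategies and sensitivities are derivatives of the solution, with respect to a parameter or to the Brownian path. Ankirchner, Imkeller and dos Reis \cite{AIR} established both kinds of differentiability. The obstacle is that the linearized equation has the unbounded coefficient $\partial_zl+2\alpha Z$.

In \cite{AIR} this coefficient is removed by a Girsanov transformation. One returns to the original measure through the BMO property of $\int Z\ud W$ and the reverse H\"older inequality. Three families of a priori estimates are derived in this way, and the derivative is obtained by a Cauchy argument. The Malliavin derivative needs a further family of estimates for truncated equations. Independently, Briand and Confortola \cite{BC} treated more general quadratic generators in a Markovian setting. They first solve BSDEs with BMO coefficients, by the reverse H\"older inequality and an approximation. Theirs is the shortest earlier route that we know. Later extensions such as \cite{IR,IRR} use the same tools.

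For \eqref{bsde} these tools are not needed. The equation says that
\[
\int_0^t\alpha Z_s\ud W_s-\int_0^t|\alpha Z_s|^2\ud s=\alpha\Big(Y_t-Y_0+\int_0^tl(s,Y_s,Z_s)\ud s\Big).
\]
Twice the left side is the logarithm of the stochastic exponential of $\int2\alpha Z\ud W$, while the right side grows only linearly in $Z$. From this we deduce in a few lines that the integrating factor of the linearized equation and its inverse have moments of \emph{every} order. The linear equation is then solved by a formula, and a single estimate gives all the results. The argument uses the form $l+\alpha|z|^2$ assumed in \cite{AIR}. It does not cover the more general generators of \cite{BC}.

Several ingredients are borrowed. Variation of constants for linear BSDEs is classical \cite{EPQ}. Hu, Nualart and Song \cite{HNS} use it with two-sided moments of the integrating factor, but they assume all exponential moments of the integrated square of the coefficient, which we do not have. The explicit form of the exponential when $l$ does not depend on $(y,z)$ is familiar from risk-sensitive control \cite{EH}. Exponential moments of subquadratic functionals of $Z$ appear in \cite{BC}, as a consequence of BMO. The Cole--Hopf substitution of Section \ref{sec:apriori} is standard \cite{Kob}. It yields a Lipschitz equation only under additional structure on $l$, see \cite{IRZ}. Treating the Malliavin derivative of a BSDE through Cameron--Martin shifts is the method of Mastrolia, Possama\"i and R\'eveillac \cite{MPR}. What we have not found in the literature is Lemma \ref{factor} for general Lipschitz $l$, and its use in place of the BMO theory.

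Section \ref{sec:prelim} fixes notation, and Section \ref{sec:classical} states the classical results, Theorems 2.1 and 2.2 of \cite{AIR}. They are proved in Sections \ref{sec:linear}--\ref{sec:proof}. Section \ref{sec:mall} treats Malliavin differentiability, Theorem 8.4 of \cite{AIR}. Section \ref{sec:example}, on which no proof depends, shows that Theorem 2.1 of \cite{AIR} fails if its Condition (C1) is read literally. We do not repeat the applications to forward-backward systems.

\section{Preliminaries}\label{sec:prelim}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\cF_t)$, and fix $\alpha\in\R$. Processes and generators are progressively measurable, and terminal values are $\cF_T$-measurable. The data of \eqref{bsde} satisfy
\begin{equation}\label{data}
|\xi|\le M,\qquad |l(t,0,0)|\le M,\qquad |l(t,y,z)-l(t,y',z')|\le M(|y-y'|+|z-z'|).
\end{equation}
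The bound on $l(t,0,0)$ is part of the growth condition in \cite[Section 1]{AIR}, which supplies the bounded solutions used throughout that paper. Like \cite{AIR}, we take existence from Kobylanski \cite[Section 2]{Kob}: under \eqref{data}, equation \eqref{bsde} has a solution $\Theta=(Y,Z)$ with $\E\int_0^T|Z_s|^2\ud s<\infty$ and $Y$ continuous and bounded in terms of $M,T,\alpha$. We consider only bounded solutions, and enlarge $M$ so that $|Y|\le M$. Unless stated otherwise, constants $C$ depend only on $M,T,\alpha,d$ and the exponent $p$.

For processes with values in a separable Hilbert space, $\cR^p$ and $\LL^p$ are the spaces normed by the $L^p$ norms of $U^*=\sup_t|U_t|$ and of $|V|_2=(\int_0^T|V_s|^2\ud s)^{1/2}$. We measure solutions and data by
\[
\|(U,V)\|_p=\big\|U^*+|V|_2\big\|_{L^p},\qquad
[\zeta,A]_p=\Big\||\zeta|+\int_0^T|A_s|\ud s\Big\|_{L^p},\qquad [A]_p=[0,A]_p.
\]
It suffices to consider $p\ge2$. Convergence in measure refers to $P\otimes\mathrm dt$. We use the following form of Vitali's theorem.
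\begin{itemize}
\item[(V)] If $X^h\to0$ in measure and $(X^h)$ is bounded in every $\LL^p$, then $[X^h]_p\to0$ for every $p$.
\end{itemize}

\section{Differentiability in the classical sense}\label{sec:classical}

Let $\xi(x)$ and $l(t,x,y,z)$ depend on $x\in\R^n$ and satisfy \eqref{data}, locally uniformly in $x$. Write $\Theta^x=(Y^x,Z^x)$ for the solution. The hypotheses are as follows.
\begin{itemize}
\item[(C1)] $l$ is continuously differentiable in $(x,y,z)$. For all $x$ and $p$, the averages
\[
A^{x,h}_t=\int_0^1\partial_xl\big(t,x+uh,\Theta^x_t+u(\Theta^{x+h}_t-\Theta^x_t)\big)\ud u
\]
satisfy $[A^{x,h}-\partial_xl(\cdot,x,\Theta^x)]_p\to0$ as $h\to0$.
\item[(C2)] For all $p$, the map $x\mapsto\xi(x)\in L^p$ is differentiable.
\end{itemize}
In \cite{AIR} the limit in (C1) is printed for the endpoint $u=1$ of the segment. The proof there \cite[Section 6]{AIR} uses it for the averages $A^{x,h}$, written for coordinate directions. The distinction matters, because with the endpoint alone the theorem is false (Proposition \ref{counter}). The other limit conditions in the original (C1) are not needed. Remark \ref{check} gives a simple growth condition that implies our limit.

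\begin{theo}\label{main}
Under (C1) and (C2), the map $x\mapsto(Y^x,Z^x)\in\cR^p\times\LL^p$ is Fr\'echet differentiable for every $p\ge1$. Its derivative solves
\begin{equation}\label{grad}
\nabla Y^x_t=\nabla\xi(x)+\int_t^T\big[\partial_xl+\partial_yl\,\nabla Y^x_s+(\partial_zl+2\alpha Z^x_s)\cdot\nabla Z^x_s\big]\ud s-\int_t^T\nabla Z^x_s\ud W_s,
\end{equation}
where the derivatives of $l$ are evaluated at $(s,x,\Theta^x_s)$.
\end{theo}

For the pathwise statement we use
\begin{itemize}
\item[(C3)] For all $p$, the map $x\mapsto\nabla\xi(x)\in L^p$ is Lipschitz.
\end{itemize}
This follows from Condition (C3) of \cite{AIR}, which is a Lipschitz bound on the difference quotients of $\xi$, by letting the increments tend to zero.

\begin{theo}\label{path}
Assume (C2) and (C3), and let $l$ and its first derivatives be globally Lipschitz in $(x,y,z)$. Then the solutions can be chosen so that, almost surely, $Y^x_t$ is continuous in $(t,x)$ and continuously differentiable in $x$.
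\end{theo}

\section{Moment estimates for the linearized BSDE}\label{sec:linear}

Fix a solution $(Y,Z)$ of \eqref{bsde}, and processes $a$ and $b$ with values in $\R$ and $\R^d$, bounded by $M$. Put
\[
\beta=b+2\alpha Z,\qquad
\Gamma_t=\exp\Big(\int_0^t\beta_s\ud W_s+\int_0^t\big(a_s-\tfrac12|\beta_s|^2\big)\ud s\Big).
\]

\begin{lemma}\label{factor}
The random variable $G=\Gamma^*+(1/\Gamma)^*+|\beta|_2$ satisfies $\|G\|_{L^p}\le C$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $S=|\alpha Z|_2$ and $X_t=\int_0^t\alpha Z_s\ud W_s-\int_0^t|\alpha Z_s|^2\ud s$. By \eqref{bsde} and \eqref{data},
\[
X_t=\alpha\Big(Y_t-Y_0+\int_0^tl(s,Y_s,Z_s)\ud s\Big),\qquad\text{hence}\qquad X^*\le C(1+S).
\]
The stochastic exponential of $\int\alpha Z\ud W$ is a positive supermartingale with final value $\exp(X_T+S^2/2)$. Since $X_T\ge-C-S^2/4$, this gives $\E\exp(S^2/4)\le C$. In particular $S$ has all exponential moments. Now $|\beta|_2\le C(1+S)$ and
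\[
\log\Gamma_t=2X_t+\int_0^tb_s\ud W_s+\int_0^t\big(a_s-\tfrac12|b_s|^2-2\alpha\,b_s\cdot Z_s\big)\ud s.
\]
Thus $(\log\Gamma)^*\le C(1+S)+(\int b\ud W)^*$. The last term also has all exponential moments, because $|b|\le M$.
\end{proof}

\begin{theo}[Moment estimate]\label{linear}
Let $\zeta$ and $A$ take values in a separable Hilbert space $\cH$, and let $[\zeta,A]_{2p}<\infty$ for some $p\ge2$. Then
\begin{equation}\label{lin}
U_t=\zeta+\int_t^T(A_s+a_sU_s+\beta_s\cdot V_s)\ud s-\int_t^TV_s\ud W_s
\end{equation}
has exactly one $\cH\times\cH^d$-valued solution with $U\in\cR^2$ and $|V|_2<\infty$ a.s. It satisfies
\[
\|(U,V)\|_p\le C\,[\zeta,A]_{2p}.
\]
\end{theo}

\begin{proof}
Make the invertible substitution
\[
N_t=\Gamma_tU_t+\int_0^t\Gamma_sA_s\ud s,\qquad \nu_t=\Gamma_t(V_t+\beta_tU_t).
\]
Since $\mathrm d\Gamma=\Gamma(a\ud t+\beta\ud W)$, the product rule shows that \eqref{lin} is equivalent to
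\[
\mathrm dN=\nu\ud W,\qquad N_T=\Gamma_T\zeta+\int_0^T\Gamma_sA_s\ud s.
\]
If $U\in\cR^2$, then $N^*\in L^1$ by Lemma \ref{factor}, so $N_t=\E[N_T|\cF_t]$. This proves uniqueness. Conversely, this formula defines $N$, and martingale representation gives $\nu$ and hence a solution.

Let $\eta=|\zeta|+\int_0^T|A_s|\ud s$, so that $|N_T|\le G\eta$. The inequalities of Doob and Burkholder--Davis--Gundy, which hold in Hilbert spaces, give
\[
\big\|N^*+|\nu|_2+G\eta\big\|_{L^{3p/2}}\le C\|G\eta\|_{L^{3p/2}}\le C\|\eta\|_{L^{2p}}.
\]
Finally $U^*\le G(N^*+G\eta)$ and $|V|_2\le G(|\nu|_2+U^*)$. H\"older's inequality and Lemma \ref{factor} finish the proof.
\end{proof}

\section{An a priori estimate for quadratic BSDEs}\label{sec:apriori}

We compare the solution $\Theta=(Y,Z)$ with a pair $\Theta'=(Y',Z')$ satisfying
\begin{equation}\label{second}
Y'_t=\xi'+\int_t^T(g_s+\alpha|Z'_s|^2)\ud s-\int_t^TZ'_s\ud W_s,\qquad |Y'|\le M,
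\end{equation}
for some process $g$. Write $\delta Y=Y'-Y$, and likewise $\delta Z$, $\delta\Theta$ and $\delta\xi$.

\begin{theo}[A priori estimate]\label{apriori}
Suppose that
\begin{equation}\label{split}
g-l(\cdot,\Theta)=A+a\,\delta Y+b\cdot\delta Z\qquad\text{with }|a|,|b|\le M.
\end{equation}
Then $\|\delta\Theta\|_p\le C\,[\delta\xi,A]_{2p}$ for all $p\ge2$.
\end{theo}

\begin{proof}
With $\beta=b+2\alpha Z$ we have
\begin{equation}\label{diff}
\mathrm d\,\delta Y=-\big(A+a\,\delta Y+\beta\cdot\delta Z+\alpha|\delta Z|^2\big)\ud t+\delta Z\ud W.
\end{equation}
Let $\phi(u)=\int_0^ue^{2\alpha v}\ud v$, and put $U=\phi(\delta Y)$ and $V=\phi'(\delta Y)\,\delta Z$. Since $\frac12\phi''=\alpha\phi'$, It\^o's formula cancels the quadratic term. So $(U,V)$ solves \eqref{lin} with the same $\beta$, with terminal value $\phi(\delta\xi)$ and source $\phi'(\delta Y)A$, and with $a$ replaced by $a\,\phi'(\delta Y)\,\delta Y/\phi(\delta Y)$, where $0/0=1$. As $|\delta Y|\le2M$, both $\phi'(\delta Y)$ and $\phi(\delta Y)/\delta Y$ lie between $e^{-4|\alpha|M}$ and $e^{4|\alpha|M}$. The claim follows from Theorem \ref{linear}, applied with a larger $M$.
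\end{proof}

By the Lipschitz property, $l(\cdot,\Theta')-l(\cdot,\Theta)$ can always be written as $a\,\delta Y+b\cdot\delta Z$ with $|a|,|b|\le M$. So \eqref{split} always holds with $A=g-l(\cdot,\Theta')$. In particular the solution of \eqref{bsde} is unique. Taking $\Theta'=0$ and $g=0$ gives
\begin{equation}\label{moments}
\|\Theta\|_p\le C\qquad\text{for all }p.
\end{equation}

\section{Proof of the classical differentiability}\label{sec:proof}

Let $l$ be continuously differentiable in $(y,z)$. From now on \eqref{lin} is taken with
\[
a=\partial_yl(\cdot,\Theta),\qquad b=\partial_zl(\cdot,\Theta),\qquad\beta=b+2\alpha Z.
\]
The next lemma serves for both kinds of derivative.

\begin{lemma}\label{expand}
For small $h\in\R^n\setminus\{0\}$, let $\Theta^h$ satisfy \eqref{second} with terminal value $\xi^h$, and let \eqref{split} hold with $(A^h\cdot h,a^h,b^h)$ in place of $(A,a,b)$. Suppose that for all $p$, as $h\to0$,
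\begin{itemize}
\item[(i)] $\|\xi^h-\xi-\zeta\cdot h\|_{L^p}=o(|h|)$ and $[A^h-A]_p\to0$, where $[\zeta,A]_p<\infty$;
\item[(ii)] $(a^h,b^h)\to(a,b)$ in measure.
\end{itemize}
Then $\|\Theta^h-\Theta-(U,V)\cdot h\|_p=o(|h|)$ for all $p$, where $(U,V)$ solves \eqref{lin} with data $(\zeta,A)$.
\end{lemma}

\begin{proof}
Put $\delta\Theta=\Theta^h-\Theta$. By (i) and Theorem \ref{apriori}, $\|\delta\Theta\|_p=O(|h|)$ for all $p$. By \eqref{diff}, the remainder $\delta\Theta-(U,V)\cdot h$ solves \eqref{lin} with terminal value $\xi^h-\xi-\zeta\cdot h$ and source
\[
\rho=(A^h-A)\cdot h+(a^h-a)\,\delta Y+(b^h-b)\cdot\delta Z+\alpha|\delta Z|^2.
\]
The Cauchy--Schwarz inequality gives
\[
[\rho]_{2p}\le|h|\,[A^h-A]_{2p}+C\big(\|(a^h-a,b^h-b)\|_{\LL^{4p}}+\|\delta\Theta\|_{4p}\big)\|\delta\Theta\|_{4p}.
\]
This is $o(|h|)$ by (i), (ii) and bounded convergence. Apply Theorem \ref{linear}.
\end{proof}

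\begin{proof}[Proof of Theorem \ref{main}]
Fix $x$ and take $\Theta=\Theta^x$, $\Theta^h=\Theta^{x+h}$ and $A^h=A^{x,h}$. Let $a^h$ and $b^h$ be the averages of $\partial_yl$ and $\partial_zl$ over the segment in (C1). Then \eqref{split} is the fundamental theorem of calculus. By \eqref{split} and \eqref{moments}, $[A^h\cdot h]_p<\infty$. Taking small $h$ along the axes, we see from (C1) that $A=\partial_xl(\cdot,x,\Theta^x)$ has $[A]_p<\infty$. Thus (i) holds with $\zeta=\nabla\xi(x)$. Theorem \ref{apriori} now gives $\Theta^h\to\Theta$ in measure, so (ii) follows from the continuity of $\partial_yl$ and $\partial_zl$. Lemma \ref{expand} yields the theorem.
\end{proof}

\begin{remark}\label{check}
Let $l$ be continuously differentiable and let (C2) hold. Suppose that, locally uniformly in $x$, we have $|\partial_xl(t,x,y,z)|\le\tilde\kappa_t+\kappa(|y|+|z|)$, with $\tilde\kappa\in\LL^p$ and $\kappa\in L^p$ for all $p$. Then (C1) holds. Indeed, $A^{x,h}$ is bounded in every $\LL^p$ by \eqref{moments}, so $\Theta^{x+h}\to\Theta^x$ by Theorem \ref{apriori}. Hence $A^{x,h}\to\partial_xl(\cdot,x,\Theta^x)$ in measure, and (V) applies.
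\end{remark}

\begin{proof}[Proof of Theorem \ref{path}]
Since $\partial_xl$ is bounded, Theorem \ref{main} applies by Remark \ref{check}. Let $x,x'$ range over a ball, and allow $C$ to depend on the ball and on the Lipschitz constants. Theorems \ref{apriori} and \ref{linear} give $\|\Theta^{x'}-\Theta^x\|_p\le C|x'-x|$ and $\|\nabla\Theta^{x'}\|_p\le C$ for all $p$. The difference $\nabla\Theta^{x'}-\nabla\Theta^x$ solves \eqref{lin} with the coefficients belonging to $x$. Its terminal value is $\nabla\xi(x')-\nabla\xi(x)$, and its source is bounded by
\[
C\big(|x'-x|+|\Theta^{x'}_s-\Theta^x_s|\big)\big(1+|\nabla\Theta^{x'}_s|\big).
\]
Hence $\|\nabla\Theta^{x'}-\nabla\Theta^x\|_p\le C|x'-x|$. Kolmogorov's criterion, for fields with values in $C([0,T])$ and with $p>n$, gives versions of $Y^x_t$ and $\nabla Y^x_t$ that are continuous in $(t,x)$. The identity
\[
Y^{x+h}-Y^x=\int_0^1\nabla Y^{x+uh}\cdot h\ud u
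\]
holds in $\cR^p$ by Theorem \ref{main}. So almost surely it holds for all rational $x,h$, and by continuity for all $x,h$. This proves the claim.
\end{proof}

\section{Malliavin differentiability}\label{sec:mall}

We work on Wiener space, with $H=L^2([0,T];\R^d)$, the Malliavin derivative $D$ and the spaces $\D^{1,p}$ of \cite{Nua}. In addition to \eqref{data} we assume:
\begin{itemize}
\item[(E1)] $l$ is continuously differentiable in $(y,z)$.
\item[(E2)] For each $(y,z)$ we have $l(\cdot,y,z)\in L^2([0,T];\D^{1,2})$, the derivative is progressively measurable, and a.e.
\[
|Dl(t,y,z)|_H\le\tilde\kappa_t+\kappa(|y|+|z|),
\]
where $\tilde\kappa\in\LL^p$ and $\kappa\in L^p$ for all $p$.
\item[(E3)] $\xi\in\D^{1,p}$ for all $p$.
\end{itemize}
Condition (E2) of \cite{AIR} implies ours, with $\tilde\kappa_t=\|\tilde K_\cdot(t)\|_{L^2[0,T]}$ and $\kappa=\sup_t\|K_\cdot(t)\|_{L^2[0,T]}$ in the notation used there.

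The equation for the derivative contains the term $\Lambda_s=(Dl)(s,Y_s,Z_s)$. This substitution is well defined when $Dl$ has a version that is continuous in $(y,z)$. Otherwise it may depend on the version, and we understand $\Lambda$ as a weak limit of the same expression for mollified generators, as constructed in Step 3 below.

\begin{theo}\label{mall}
Under (E1)--(E3), $Y_t\in\D^{1,2}$ for all $t$ and $Z\in L^2([0,T];(\D^{1,2})^d)$. There is a version of the derivatives such that, for a.e.\ $\theta$, both $D_\theta Y_t$ and $D_\theta Z_t$ vanish for $t<\theta$, while for $t\ge\theta$
\begin{equation}\label{malleq}
D_\theta Y_t=D_\theta\xi+\int_t^T\big[\Lambda_s(\theta)+\partial_yl\,D_\theta Y_s+(\partial_zl+2\alpha Z_s)\cdot D_\theta Z_s\big]\ud s-\int_t^TD_\theta Z_s\ud W_s.
\end{equation}
For this version $D_\theta Y_\theta=Z_\theta$ a.e.
\end{theo}

For $k\in H$ let $\tau_u\omega=\omega+u\int_0^\cdot k_s\ud s$. We use four general facts about these shifts, see \cite[Sections 3 and 4]{MPR}.
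\begin{itemize}
\item[(F1)] Composition with $\tau_u$ preserves null sets and adaptedness, and $\|F\circ\tau_u\|_{L^p}\le C_{k,p}\|F\|_{L^{2p}}$ for $|u|\le1$. Moreover $F\circ\tau_u\to F$ in probability as $u\to0$, for every $F$ with values in a Polish space. (This reduces to the real case by taking distances to a countable dense set.)
\item[(F2)] For $Z\in\LL^2$, $(\int Z\ud W)\circ\tau_u=\int Z\circ\tau_u\ud W+u\int k\cdot(Z\circ\tau_u)\ud s$.
\item[(F3)] For $F\in\D^{1,2}$, $F\circ\tau_\eps-F=\int_0^\eps\langle DF,k\rangle\circ\tau_u\ud u$ a.s.
\item[(F4)] Let $F\in L^2$ and $\Phi\in L^2(\Omega;H)$. If $(F\circ\tau_\eps-F)/\eps\to\langle\Phi,k\rangle$ in $L^1$ for every $k\in H$, then $F\in\D^{1,2}$ and $DF=\Phi$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mall}]
In the first two steps we assume that $Dl$ is continuous in $(y,z)$.

\emph{Step 1: directional derivatives.} Fix $k\in H$ and put $\Theta^\eps=\Theta\circ\tau_\eps$. By (F1) and \eqref{moments}, $\|\Theta^\eps-\Theta\|_p\to0$ for all $p$. By (F2), $\Theta^\eps$ satisfies \eqref{second} with terminal value $\xi\circ\tau_\eps$ and
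\[
g_t=l(\tau_\eps\omega,t,\Theta^\eps_t)-\eps\,k_t\cdot Z^\eps_t.
\]
Apply (F3) to $l(t,y,z)$ for rational $(y,z)$, and extend the identity to all $(y,z)$ by continuity and (E2). This gives \eqref{split} with $(\eps A^\eps,a^\eps,b^\eps)$, where
\[
A^\eps_t=\int_0^1\big\langle Dl(\tau_{u\eps}\omega,t,\Theta^\eps_t),k\big\rangle\ud u-k_t\cdot Z^\eps_t,
\]
and $a^\eps,b^\eps$ are the averages of $\partial_yl(\omega,t,\cdot)$ and $\partial_zl(\omega,t,\cdot)$ between $\Theta_t$ and $\Theta^\eps_t$. These averages converge to $a,b$ in measure.

The processes $Dl(\tau_v\omega,\cdot,\Theta^\eps)$ are bounded in every $\LL^p$, by (E2) and (F1). They tend to $\Lambda$ in measure as $(v,\eps)\to0$, by (F1) in the Polish space $C(\R^{1+d};H)$. So (V) gives $[A^\eps-\langle\Lambda,k\rangle+k\cdot Z]_p\to0$. Also $(\xi\circ\tau_\eps-\xi)/\eps\to\langle D\xi,k\rangle$ in every $L^p$, by (F3) and (F1). By Lemma \ref{expand}, $(\Theta^\eps-\Theta)/\eps$ converges in $\cR^2\times\LL^2$ to the solution $(U^k,V^k)$ of \eqref{lin} with data $(\langle D\xi,k\rangle,\ \langle\Lambda,k\rangle-k\cdot Z)$.

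\emph{Step 2: the gradient.} Consider the $H$-valued process $J_t=Z1_{[0,t]}$. Let $(\bar U,\bar V)$ solve \eqref{lin} with $\cH=H$ and data $(D\xi-J_T,\ \Lambda+aJ)$. Since $\langle J_t,k\rangle=\int_0^tk_s\cdot Z_s\ud s$, the pair $(\langle\bar U+J,k\rangle,\langle\bar V,k\rangle)$ solves the equation of $(U^k,V^k)$. By uniqueness the two pairs coincide. Apply (F4) to $Y_t$, and to the coefficients of $Z$ in an orthonormal basis of $H$. After summing over the basis we obtain $Y_t\in\D^{1,2}$, $Z\in L^2([0,T];(\D^{1,2})^d)$ and
\begin{equation}\label{ident}
DY_t=\bar U_t+J_t,\qquad DZ=\bar V.
\end{equation}

\emph{Step 3: removing the continuity of $Dl$.} Let $l^m$ be the convolution of $l$ in $(y,z)$ with a smooth probability density supported in the ball of radius $1/m$. The map $(y,z)\mapsto l(\cdot,y,z)\in L^2([0,T];\D^{1,2})$ is locally bounded and weakly continuous, so $D$ commutes with the convolution. Thus $Dl^m$ is continuous in $(y,z)$ and satisfies (E2) with $\tilde\kappa+2\kappa$ in place of $\tilde\kappa$. Since $|l^m-l|\le2M/m$, Theorem \ref{apriori} gives $\|\Theta^m-\Theta\|_p\to0$ for the corresponding solutions. The derivatives of $l^m$ in $(y,z)$ converge locally uniformly, so $(a^m,\beta^m)\to(a,\beta)$ in every $\LL^p$.

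Steps 1 and 2 yield $\Lambda^m$ and $(\bar U^m,\bar V^m)$, bounded in every $\LL^p$ and $\cR^p\times\LL^p$ respectively. Along a subsequence, $\Lambda^m$ has a weak limit $\Lambda$ in $\LL^4$. Define $(\bar U,\bar V)$ from $\Lambda$ as in Step 2. Then $(\bar U^m-\bar U,\bar V^m-\bar V)$ solves \eqref{lin} with data
\[
(0,\ \Lambda^m-\Lambda)+\big(J_T-J^m_T,\ a^mJ^m-aJ+(a^m-a)\bar U^m+(\beta^m-\beta)\cdot\bar V^m\big).
\]
The first summand tends to zero weakly, and the second in the norm $[\cdot,\cdot]_4$. The solution operator of Theorem \ref{linear} is bounded and linear, so $(\bar U^m,\bar V^m)\to(\bar U,\bar V)$ weakly in $\cR^2\times\LL^2$. The graph of $D$ is weakly closed, and therefore the conclusions of Step 2 hold again.

\emph{Step 4: evaluation at $\theta$.} By the stochastic Fubini theorem, choose a version for which, for a.e.\ $\theta$, the pair $(\bar U(\theta),\bar V(\theta))$ satisfies its equation and $\bar U_t(\theta)$ is continuous in $t$. By \eqref{ident} we may take
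\[
D_\theta Y_t=\bar U_t(\theta)+Z_\theta1_{\{\theta\le t\}},\qquad D_\theta Z_t=\bar V_t(\theta).
\]
For $t\ge\theta$ that equation is \eqref{malleq}. For $t<\theta$ the derivatives vanish, because $Y$ and $Z$ are adapted. Continuity then gives $\bar U_\theta(\theta)=0$, which means $D_\theta Y_\theta=Z_\theta$.
\end{proof}

\section{On the form of Condition (C1)}\label{sec:example}

In place of our limit, the printed Condition (C1) of \cite{AIR} requires that $x\mapsto l(t,x,y,z)\in L^p$ be differentiable for fixed $(t,y,z)$, and that, as $x'\to x$,
\begin{equation}\label{printed}
[l(\cdot,x',\Theta^x)-l(\cdot,x,\Theta^x)]_p\to0,\qquad
[\partial_xl(\cdot,x',\Theta^{x'})-\partial_xl(\cdot,x,\Theta^x)]_p\to0.
\end{equation}
This says nothing about $\partial_xl$ near the solution but off it. The following example exploits that, in the spirit of Whitney's function that is not constant on a connected set of critical points \cite{Whi}.

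\begin{prop}\label{counter}
Let $T=n=1$ and $\xi=0$. There is a deterministic $l(t,x,y)$, smooth in $(x,y)$ and satisfying \eqref{data} and \eqref{printed}, for which the conclusion of Theorem \ref{main} fails.
\end{prop}

\begin{proof}
For such data $Z^x=0$ and $Y^x_t=\int_t^1l(s,x,Y^x_s)\ud s$. Put $t_j=1-2^{-j}$, $\Delta_j=2^{-j-1}$ and
\[
w_j(x)=\eps_j\sin(\lambda_jx),\qquad
g_j(x)=\frac{2w_j'(x)\cos(\lambda_{j+1}x)}{\Delta_j\eps_{j+1}\lambda_{j+1}},\qquad
\varphi_j(x)=\int_0^xg_j(u)w_{j+1}'(u)\ud u.
\]
Then $\Delta_j\varphi_j(x)-w_j(x)=\int_0^xw_j'(u)\cos(2\lambda_{j+1}u)\ud u$, which tends to zero uniformly in $x$ as $\lambda_{j+1}\to\infty$. Start with $\eps_0=\lambda_0=1$ and $\eps_1=1/100$. Recursively, choose $\lambda_{j+1}$ so large that $|g_j|\le1/2$ and $|\Delta_j\varphi_j-w_j|\le\eps_{j+1}$. Then choose $0<\eps_{j+2}\le\eps_{j+1}/2$ with $\eps_{j+2}\sup|g_j'|\le10^{-3}$.

For $t\in[t_j,t_{j+1})$ and $s=t_{j+1}-t$ define
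\[
v(t,x)=w_{j+1}(x)+s\varphi_j(x),\qquad c(t,x)=\frac{g_j(x)}{1+sg_j(x)},
\]
\[
l(t,x,y)=\varphi_j(x)+c(t,x)\big(y-v(t,x)\big).
\]
We have $|\varphi_j|\le3$, $|v|\le2\eps_j$ and $|c|\le1$, so \eqref{data} holds. Since $c\,\partial_xv=\varphi_j'$,
\[
\partial_xl(t,x,y)=\partial_xc(t,x)\,\big(y-v(t,x)\big),\qquad\text{with }|\partial_xc|\le2|g_j'|.
\]
On each interval $v$ solves $-\partial_tv=l(t,x,v)$. It jumps by at most $2\eps_{j+1}$ at $t_j$, and it tends to $0$ as $t\to1$. Gronwall's lemma gives $|Y^x_t-v(t,x)|\le4e\,\eps_{j+2}$ on $[t_j,t_{j+1})$. Consequently
\[
|\partial_xl(t,x,Y^x_t)|\le\tfrac1{10},\qquad|Y^x_0-\sin x|\le4e\,\eps_2+2\eps_1\le\tfrac1{10}.
\]
By Gronwall's lemma and bounded convergence, $Y^x_t$ is continuous in $x$. Both limits in \eqref{printed} then follow by bounded convergence.

If $x\mapsto\Theta^x$ were differentiable with derivative given by \eqref{grad}, Gronwall's lemma would give $|\nabla Y^x_0|\le e/10$ for all $x$. Then $Y_0^{\pi/2}-Y_0^{-\pi/2}\le\pi e/10<1$. But this difference is at least $9/5$.
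\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} S.~Ankirchner, P.~Imkeller and G.~dos Reis. Classical and variational differentiability of BSDEs with quadratic growth. \emph{Electron. J. Probab.} 12 (2007), 1418--1453. Numbering as in arXiv:math/0701875.

\bibitem{BC} P.~Briand and F.~Confortola. BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces. \emph{Stochastic Process. Appl.} 118 (2008), 818--838.

\bibitem{EH} N.~El Karoui and S.~Hamad\`ene. BSDEs and risk-sensitive control, zero-sum and nonzero-sum game problems of stochastic functional differential equations. \emph{Stochastic Process. Appl.} 107 (2003), 145--169.

\bibitem{EPQ} N.~El Karoui, S.~Peng and M.~C.~Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{HNS} Y.~Hu, D.~Nualart and X.~Song. Malliavin calculus for backward stochastic differential equations and application to numerical solutions. \emph{Ann. Appl. Probab.} 21 (2011), 2379--2423.

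\bibitem{IR} P.~Imkeller and G.~dos Reis. Path regularity and explicit convergence rate for BSDE with truncated quadratic growth. \emph{Stochastic Process. Appl.} 120 (2010), 348--379.

\bibitem{IRZ} P.~Imkeller, G.~dos Reis and J.~Zhang. Results on numerics for FBSDE with drivers of quadratic growth. arXiv:1004.2248 (2010).

\bibitem{IRR} P.~Imkeller, A.~R\'eveillac and A.~Richter. Differentiability of quadratic BSDEs generated by continuous martingales. \emph{Ann. Appl. Probab.} 22 (2012), 285--336.

\bibitem{Kob} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{MPR} T.~Mastrolia, D.~Possama\"i and A.~R\'eveillac. On the Malliavin differentiability of BSDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 464--492.

\bibitem{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

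\bibitem{Whi} H.~Whitney. A function not constant on a connected set of critical points. \emph{Duke Math. J.} 1 (1935), 514--517.

\end{thebibliography}

\end{document}
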